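\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\lozenge}
\newcommand{\dn}{\square}
\newcommand{\cd}{\dot\lozenge}
\newcommand{\dtan}{\lozenge^\infty}
\newcommand{\ctan}{\dot\lozenge^\infty}
\newcommand{\bc}{{\bigcirc}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cS}{\mathcal S}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Completeness Proof for\\ Dynamic Tangled Derivative Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dynamic topological logics describe the action of a continuous map on a space. Fern\'andez-Duque and Montacute axiomatised four such logics whose language contains the Cantor derivative, the tangled derivative and `next'. They proved the finite model property, and completeness for the Cantor space and the rational numbers or their closed subspaces.

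We give a short, self-contained proof of these results. Each instant of time is represented by a finite table of types, ordered by an explicit rule. The next table is obtained by advancing every type one step, renumbering the rows and adding a fixed stock of witnesses. No canonical model or tree construction is needed. The proof treats the four logics together and gives a singly exponential bound on the size of the finite model.
\end{abstract}

\section{Introduction}

Suppose that two dyes are mixed so finely in part of a fluid that both colours accumulate at every point of that part. Stirring will not undo this: a continuous injective map carries such a region to another region of the same kind. A general continuous map can undo it, but only by sending particles of different colours to the same place.

Statements like these can be expressed in a modal language with the Cantor derivative $\dd$, the tangled derivative $\dtan$ and the `next' operator $\bc$. The spatial part of this language is as expressive as the $\mu$-calculus over finite transitive frames and over metric spaces \cite{DO,GHspatial}. Fern\'andez-Duque and Montacute \cite{FM} introduced the logics $\mathbf{K4C}^\infty$ and $\mathbf{K4I}^\infty$, for continuous maps and for immersions, and their extensions $\mathbf{K4DC}^\infty$ and $\mathbf{K4DI}^\infty$ for spaces without isolated points. They showed that all four have the finite model property. They also showed that the last two are complete for systems on the Cantor space and on $\mathbb Q$, and the first two for systems on closed subspaces of either space. We reprove both results in full, as Theorems \ref{thmFinite} and \ref{thmMetric}.

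The difficulty lies in the interaction of the tangle with time. The natural points for a finite model are \emph{types}, that is, complete consistent descriptions relative to a finite set of formulas. However, passing to the next instant may fold a chain of types into a cycle, and a cycle may make a tangle true that ought to be false. We prevent this by attaching a row number to each type, so that cycles can only occur inside a row. The truth of tangles can then be checked in each table on its own, without looking at earlier instants. The two axioms relating space and time are each used once, in Lemma \ref{lemNext}.

\subsection{Earlier work}

Dynamic topological logic begins with the logic $\mathbf{S4C}$ of Artemov, Davoren and Nerode \cite{ADN}, which Mints and Zhang \cite{MZ} showed to be complete for the Cantor space. The tangle is due to Dawar and Otto \cite{DO}. It was axiomatised over $\mathbf{S4}$ by Fern\'andez-Duque \cite{FDtangle} and over $\mathbf{K4}$ by Goldblatt and Hodkinson \cite{GHfmp}.

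The only earlier proof we know of the theorems treated here is that of \cite{FM}, which extends the method of \cite{FMcantor}. It selects final points in the canonical model and proves that they generate a finitary accessibility relation. It then builds tree-like `moments' by recursion, links them into `stories' by a second recursion involving quotients, and verifies tangles by an induction on time. Sections \ref{secTypes} and \ref{secTables} replace all of these steps.

Several of our ingredients are borrowed. Relating types by consistency is the method of Kozen and Parikh \cite{KP}. Lemma \ref{lemNucleus} is a syntactic form of the \emph{nucleus} argument of Goldblatt and Hodkinson \cite{GHfmp}. Models with one layer per instant go back at least to Slavnov \cite{Slavnov}; see also \cite{FDplane,FMcantor}. Spaces of paths with chosen limits come from \cite{MZ,KM}. From \cite{FM} we take the duplication of points in this setting, the use of eventually constant paths for $\mathbb Q$, and the choice of limits by a linear order. Our contribution is the table construction, together with a version of the path construction that needs no injectivity or cluster-preservation hypotheses on the finite model. Apart from elementary modal logic and topology, the only results we use without proof are the classical characterisations of the Cantor space and of $\mathbb Q$.

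\subsection{Outline}

Section \ref{secPrel} reviews derivative spaces, and Section \ref{secLogics} presents the logics and proves them sound. Section \ref{secTypes} contains the facts we need about types. Section \ref{secTables} introduces tables and proves the finite model property. Section \ref{secMetric} proves completeness for metric spaces, and Section \ref{secConc} concludes.

\section{Preliminaries}\label{secPrel}

We use the framework of \cite{FM}, which covers metric spaces and Kripke frames at once.

\begin{definition}[derivative space]
A \emph{derivative space} is a pair $\langle X,\rho\rangle$, where $\rho\colon\wp(X)\to\wp(X)$ satisfies $\rho\varnothing=\varnothing$, $\rho(A\cup B)=\rho A\cup\rho B$ and $\rho\rho A\subseteq\rho A$. We put $\dot\rho A=A\cup\rho A$, so that $\langle X,\dot\rho\rangle$ is also a derivative space.
\end{definition}

Call a set $U$ \emph{open} if it has the form $X\setminus\dot\rho B$. Then $\rho(X\setminus U)$ is disjoint from $U$, and hence
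\begin{equation}\label{eqOpen}
U\cap\rho A\subseteq\rho(U\cap A)\qquad\text{for all }A\subseteq X.
\end{equation}

A metric space is a derivative space under the \emph{Cantor derivative} $d$, which sends a set to its set of limit points. A \emph{frame} is a non-empty set $W$ with a transitive relation $\sqsubset$. It is a derivative space under $\down A=\{x: x\sqsubset y\text{ for some }y\in A\}$, and it is \emph{serial} if $\down W=W$. We write $\sqsubseteq$ for the reflexive closure of $\sqsubset$. The \emph{cluster} of $x$ is $\{y:x\sqsubseteq y\sqsubseteq x\}$, and this cluster is \emph{reflexive} if $x\sqsubset x$.

\begin{definition}[maps and systems]
A map $f$ between derivative spaces is \emph{continuous} if $\dot\rho f^{-1}B\subseteq f^{-1}\dot\rho B$ for all $B$. It is an \emph{immersion} if $\rho f^{-1}B\subseteq f^{-1}\rho B$ for all $B$, and a \emph{$p$-morphism} if $\rho f^{-1}B=f^{-1}\rho B$ for all $B$. A \emph{dynamic derivative system} $\langle X,\rho,f\rangle$ is a derivative space with a continuous map $f\colon X\to X$.
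\end{definition}

For metric spaces this is the usual notion of continuity, and continuous injections are immersions. A map of frames is \emph{monotonic} if $x\sqsubset y$ implies $f(x)\sqsubseteq f(y)$, and \emph{strictly monotonic} if $x\sqsubset y$ implies $f(x)\sqsubset f(y)$. Monotonic maps are continuous, and strictly monotonic maps are immersions.

\begin{definition}[tangled derivative]
A finite non-empty family $\cS\subseteq\wp(X)$ is \emph{tangled in} $A\subseteq X$ if $A\subseteq\rho(A\cap S)$ for every $S\in\cS$. The union $\rho^\infty\cS$ of all such sets $A$ is again such a set, called the \emph{tangled derivative} of $\cS$.
\end{definition}

\begin{lemma}\label{lemTangle}
Write $f^{-1}\cS=\{f^{-1}S:S\in\cS\}$.
\begin{enumerate}
\item If $f$ is an immersion, then $\rho^\infty f^{-1}\cS\subseteq f^{-1}\rho^\infty\cS$. If $f$ is a $p$-morphism, equality holds.
\item $\dot\rho^\infty\cS=\dot\rho(\bigcap\cS)\cup\rho^\infty\cS$.
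\item In a finite frame, if $x\in\down^\infty\cS$, then there is $y\sqsupseteq x$ whose cluster is reflexive and meets every $S\in\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f^{-1}\cS$ is tangled in $A$, then $A\subseteq\rho f^{-1}(f[A]\cap S)\subseteq f^{-1}\rho(f[A]\cap S)$ for all $S\in\cS$, so $\cS$ is tangled in $f[A]$. If $f$ is a $p$-morphism and $\cS$ is tangled in $B$, then $f^{-1}B\subseteq f^{-1}\rho(B\cap S)=\rho(f^{-1}B\cap f^{-1}S)$, so $f^{-1}\cS$ is tangled in $f^{-1}B$.

(2) Let $D=\dot\rho(\bigcap\cS)$. With respect to $\dot\rho$, the family $\cS$ is tangled in both $D$ and $\rho^\infty\cS$. Conversely, suppose that it is tangled in $A$ with respect to $\dot\rho$. Each $x\in A\setminus D$ lies outside some $S'\in\cS$, so for every $S\in\cS$ we have
\[x\in\rho(A\cap S')\subseteq\rho\dot\rho(A\cap S)=\rho(A\cap S).\]
By \eqref{eqOpen}, $\cS$ is tangled in $A\setminus D$ with respect to $\rho$.

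(3) Among the points $y\sqsupseteq x$ of $\down^\infty\cS$, choose one whose cluster is maximal. For each $S\in\cS$, the point $y$ has a successor in $S\cap\down^\infty\cS$, and by maximality this successor lies in the cluster of $y$.
\end{proof}

In a \emph{sum} (disjoint union) of derivative spaces, $\rho$ is computed separately in each summand. The inclusions of the summands are thus $p$-morphisms, so by Lemma \ref{lemTangle}(1) the same holds for $\rho^\infty$.

\section{Dynamic topological logics}\label{secLogics}

Formulas are given by
\[\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\dd\varphi\mid\dtan\Gamma\mid\bc\varphi,\]
where $p$ is a propositional variable and $\Gamma$ is a finite non-empty set of formulas. (An empty tangle would just be $\top$.) We use the abbreviations $\dn\varphi=\neg\dd\neg\varphi$, $\boxdot\varphi=\varphi\wedge\dn\varphi$, $\cd\varphi=\varphi\vee\dd\varphi$, $\ctan\Gamma=\cd\bigwedge\Gamma\vee\dtan\Gamma$ and $\bc\Gamma=\{\bc\gamma:\gamma\in\Gamma\}$.

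\begin{definition}[semantics]
A \emph{valuation} on $\langle X,\rho,f\rangle$ assigns a set $\|p\|\subseteq X$ to each variable $p$. It extends to all formulas by the Boolean clauses and
\[\|\dd\varphi\|=\rho\|\varphi\|,\qquad\|\dtan\Gamma\|=\rho^\infty\{\|\gamma\|:\gamma\in\Gamma\},\qquad\|\bc\varphi\|=f^{-1}\|\varphi\|.\]
A formula $\varphi$ is \emph{valid} on the system if $\|\varphi\|=X$ under every valuation, and \emph{satisfiable} on it if $\neg\varphi$ is not valid.
\end{definition}

All four logics contain the axioms and rules of the normal modal logic $\mathbf{K4}$, the rule $\varphi/\bc\varphi$, the axioms $\neg\bc\varphi\leftrightarrow\bc\neg\varphi$ and $\bc(\varphi\wedge\psi)\leftrightarrow\bc\varphi\wedge\bc\psi$, and
\begin{align*}
\mathrm{Fix}:&\quad\dtan\Gamma\to\textstyle\bigwedge_{\gamma\in\Gamma}\dd(\gamma\wedge\dtan\Gamma),\\
\mathrm{Ind}:&\quad\boxdot\big(\theta\to\textstyle\bigwedge_{\gamma\in\Gamma}\dd(\gamma\wedge\theta)\big)\to(\theta\to\dtan\Gamma).
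\end{align*}
They also contain
\[\mathrm{C}:\ \blacklozenge\bc\varphi\to\bc\blacklozenge\varphi,\qquad\qquad\mathrm{CTan}:\ \blacklozenge^\infty\bc\Gamma\to\bc\blacklozenge^\infty\Gamma,\]
where $\blacklozenge$ stands for $\cd$ in $\mathbf{K4C}^\infty$ and for $\dd$ in $\mathbf{K4I}^\infty$. Adding the axiom $\mathrm D:\dd\top$ gives $\mathbf{K4DC}^\infty$ and $\mathbf{K4DI}^\infty$ respectively. The logics $\mathbf{K4I}^\infty$ and $\mathbf{K4DI}^\infty$ are called \emph{immersive}.

From now on $\Lambda$ is any one of the four logics, and provability and consistency refer to $\Lambda$. A \emph{dynamic $\Lambda$-frame} is a frame with a monotonic self-map, where the frame is serial if $\Lambda$ has $\mathrm D$ and the map is strictly monotonic if $\Lambda$ is immersive.

\begin{lemma}[soundness]\label{lemSound}
The theorems of $\Lambda$ are valid on every dynamic derivative system $\langle X,\rho,f\rangle$ such that $\rho X=X$ if $\Lambda$ has $\mathrm D$, and $f$ is an immersion if $\Lambda$ is immersive.
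\end{lemma}

\begin{proof}
Only $\mathrm{Ind}$ and $\mathrm{CTan}$ are not immediate from the definitions. The antecedent of $\mathrm{Ind}$ defines an open set $U$, and by \eqref{eqOpen} the family $\{\|\gamma\|:\gamma\in\Gamma\}$ is tangled in $U\cap\|\theta\|$. For immersive $\Lambda$, $\mathrm{CTan}$ is Lemma \ref{lemTangle}(1). Otherwise we apply that lemma to $\langle X,\dot\rho\rangle$, on which $f$ is an immersion, noting that $\ctan$ is interpreted by $\dot\rho^\infty$ by Lemma \ref{lemTangle}(2).
\end{proof}

We will use without comment that $\bc$ provably commutes with the Boolean connectives, and that $\alpha$ is consistent whenever $\dd\alpha$ or $\bc\alpha$ is. Call formulas of the forms $\dd\psi$ and $\dtan\Gamma$ \emph{modal}.

\begin{lemma}\label{lemDerived}\
\begin{enumerate}
\item If $\vdash\theta\to\dd(\gamma\wedge\theta)$ for all $\gamma\in\Gamma$, then $\vdash\theta\to\dtan\Gamma$.
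\item If each member of $\Gamma$ is provably implied by a member of $\Delta$, then $\vdash\dtan\Delta\to\dtan\Gamma$.
\item If $\delta$ is modal, then $\vdash\dd\delta\to\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is $\mathrm{Ind}$ with necessitation, and (2) follows from $\mathrm{Fix}$ and (1) with $\theta=\dtan\Delta$. For $\delta=\dd\psi$, item (3) is the transitivity axiom $4$. For $\delta=\dtan\Gamma$ and $\gamma\in\Gamma$, two uses of $\mathrm{Fix}$ give $\vdash\delta\to\dd(\gamma\wedge\dd\delta)$. Hence $\vdash\dd\delta\to\dd(\gamma\wedge\dd\delta)$ by $4$, and (1) applies with $\theta=\dd\delta$.
\end{proof}

\section{Types and nuclei}\label{secTypes}

Let $\Sigma$ be a finite set of formulas closed under subformulas. We identify each $a\subseteq\Sigma$ with the formula $\bigwedge_{\psi\in a}\psi\wedge\bigwedge_{\psi\in\Sigma\setminus a}\neg\psi$, and call $a$ a \emph{$\Sigma$-type} if this formula is consistent. Distinct types are incompatible, and the disjunction of all types is provable. A formula $\psi\in\Sigma$ is consistent with a type $a$ exactly when $\psi\in a$.

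\begin{definition}[components and knots]
Let $\prec$ be the transitive closure of the relation `$a\wedge\dd b$ is consistent' on types. The clusters of $\prec$ are called \emph{components}. A \emph{knot} is a non-empty set $B$ of types such that $\dtan B$ is consistent.
\end{definition}

Knots are the sets of types that we will allow to form reflexive clusters. The next lemma shows that this is safe.

\begin{lemma}\label{lemTypes}\
\begin{enumerate}
\item If $a\prec b$, then every modal formula in $b$ is in $a$. If moreover $\psi\in b$ and $\dd\psi\in\Sigma$, then $\dd\psi\in a$.
\item If $B$ is a knot and $a,b\in B$, then $a\prec b$.
\item If $B$ is a knot, $\dtan\Gamma\in\Sigma$ and $\Gamma\subseteq\bigcup B$, then $\dtan\Gamma\in a$ for every $a\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a\wedge\dd b$ is consistent, the first claim follows from Lemma \ref{lemDerived}(3) and the second from $\vdash\dd b\to\dd\psi$. Both extend along chains, since $\dd\psi$ is modal.

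(2) and (3) Two uses of $\mathrm{Fix}$ give $\vdash\dtan B\to\dd(a\wedge\dtan B\wedge\dd b)$ for $a,b\in B$. So $a\wedge\dtan B\wedge\dd b$ is consistent, and $a\prec b$. In (3) we also have $\vdash\dtan B\to\dtan\Gamma$ by Lemma \ref{lemDerived}(2), so $a\wedge\dtan\Gamma$ is consistent.
\end{proof}

A component need not be a knot. However, one knot will supply all the witnesses that a component has to find among its own members.

\begin{lemma}[nucleus lemma]\label{lemNucleus}
For each component $K$ there are a set $N_K\subseteq K$, which is empty or a knot, and a consistent formula $\chi_K$ such that $\vdash\chi_K\to\bigvee K$ and $\vdash\chi_K\to\dn\neg b$ for all $b\in K\setminus N_K$.
\end{lemma}

\begin{proof}
Put $\kappa=\bigvee K$, and for $N\subseteq K$ put $\chi(N)=\kappa\wedge\dn(\kappa\to\bigvee N)$. The formula $\chi(K)$ is equivalent to $\kappa$, hence consistent. Let $N_K$ be a minimal set $N$ with $\chi(N)$ consistent, and let $\chi_K=\chi(N_K)$. The two required implications are clear.

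Let $b\in N_K$. The formula $\chi_K\wedge\dn\neg b$ implies $\chi(N_K\setminus\{b\})$, which is inconsistent, so $\vdash\chi_K\to\dd b$. We also have $\vdash b\to\kappa$ and, by $4$, $\vdash\chi_K\to\dn\dn(\kappa\to\bigvee N_K)$. Together these give $\vdash\chi_K\to\dd(b\wedge\chi_K)$. If $N_K\neq\varnothing$, Lemma \ref{lemDerived}(1) now yields $\vdash\chi_K\to\dtan N_K$, so $N_K$ is a knot.
\end{proof}

We fix a choice of $N_K$ and $\chi_K$ for each $K$, and call $N_K$ the \emph{nucleus} of $K$.

To bring in time, let $\Sigma'$ be a second finite set closed under subformulas, with $\bc\Sigma'\subseteq\Sigma$. For a $\Sigma$-type $a$, define
\[a^+=\{\psi\in\Sigma':\bc\psi\in a\}.\]
Then $\vdash a\to\bc a^+$, so $a^+$ is a $\Sigma'$-type. We write $B^+=\{a^+:a\in B\}$.

\begin{lemma}\label{lemNext}\
\begin{enumerate}
\item If $a\prec b$, then either $a^+\prec b^+$, or $\Lambda$ is not immersive and $a^+=b^+$.
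\item If $B$ is a knot, then either $B^+$ is a knot, or $\Lambda$ is not immersive and $B^+$ is a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat the case where $a\wedge\dd b$ is consistent. This formula implies $\bc a^+\wedge\dd\bc b^+$, and hence $\bc(a^+\wedge\blacklozenge b^+)$ by $\mathrm C$. So $a^+\wedge\blacklozenge b^+$ is consistent. If $\blacklozenge$ is $\dd$, or if $a^+\neq b^+$, it follows that $a^+\wedge\dd b^+$ is consistent.

(2) The formula $\dtan B$ implies $\dtan\bc B^+$ by Lemma \ref{lemDerived}(2), and hence $\bc\blacklozenge^\infty B^+$ by $\mathrm{CTan}$. So $\blacklozenge^\infty B^+$ is consistent. If $\blacklozenge$ is $\dd$, we are done. If $B^+$ has two elements or more, then $\bigwedge B^+$ is inconsistent, so $\ctan B^+$ is equivalent to $\dtan B^+$ and we are again done.
\end{proof}

\section{Tables and the finite model property}\label{secTables}

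We now arrange types into frames. Let $T$ be the set of $\Sigma$-types.

\begin{definition}[table]
A \emph{$\Sigma$-table} is a finite set $W\subseteq T\times\mathbb N$. Its $i$-th \emph{row} is $W^i=\{a:(a,i)\in W\}$, and the \emph{label} of a point is $\ell(a,i)=a$. We put $(a,i)\sqsubset(b,j)$ if $a\prec b$ and at least one of the following holds:
\[\text{(i) }\ b\not\prec a;\qquad\quad\text{(ii) }\ i<j;\qquad\quad\text{(iii) }\ i=j\text{ and }W^i\text{ is a knot}.\]
The \emph{completion} of $W$ is obtained by first adding $T\times\{0\}$, and then placing each non-empty nucleus in a new row of its own, above all rows used so far. A table obtained in this way is \emph{complete}.
\end{definition}

Completion adds at most $2|T|$ points, since the nuclei are pairwise disjoint.

\begin{lemma}\label{lemFrame}
The relation $\sqsubset$ on a table $W$ is transitive. Its reflexive clusters are exactly the sets $W^i\times\{i\}$ for which $W^i$ is a knot.
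\end{lemma}

\begin{proof}
Suppose that $(a,i)\sqsubset(b,j)\sqsubset(c,k)$. Then $a\prec c$, and if $c\not\prec a$ we are done. Otherwise neither step uses (i). So $i\leq j\leq k$, and if $i=k$ then $W^i$ is a knot. This proves transitivity. Taking $(c,k)=(a,i)$ shows that a reflexive cluster lies in a single row, which is a knot. Conversely, any two points of such a row are related, by Lemma \ref{lemTypes}(2).
\end{proof}

\begin{definition}[correct labelling]
Let $\langle X,\rho\rangle$ be a derivative space, let $\ell\colon X\to T$, and write $[\psi]=\{x:\psi\in\ell(x)\}$. The labelling $\ell$ is \emph{correct} if
\[[\dd\psi]=\rho[\psi]\qquad\text{and}\qquad[\dtan\Gamma]=\rho^\infty\{[\gamma]:\gamma\in\Gamma\}\]
for all $\dd\psi\in\Sigma$ and all $\dtan\Gamma\in\Sigma$.
\end{definition}

\begin{lemma}[witnessing lemma]\label{lemWit}
The labelling of a complete table is correct. If $\Lambda$ has $\mathrm D$, then the table is serial.
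\end{lemma}

\begin{proof}
Let $x=(a,i)$ be a point and let $K$ be the component of $a$. We first show:
\begin{equation}\label{eqWit}
\text{if }\vdash\textstyle\bigvee K\to\dd\alpha,\text{ then $x$ has a successor whose label is consistent with }\alpha.
\end{equation}
Indeed, $\chi_K\wedge\dd\alpha$ is consistent, so $\chi_K\wedge c\wedge\dd(b\wedge\alpha)$ is consistent for some $c\in K$ and some type $b$. Then $b$ is consistent with $\alpha$. Also $c\prec b$, and therefore $a\prec b$. If $b\notin K$, then $x\sqsubset(b,0)$ by (i). If $b\in K$, then $b\in N_K$ by Lemma \ref{lemNucleus}. Let $j$ be the row in which the completion placed $N_K$. Higher rows contain only nuclei of other components, so $i\leq j$, and $x\sqsubset(b,j)$ by (ii) or (iii). This proves \eqref{eqWit}. Taking $\alpha=\top$ gives seriality in the presence of $\mathrm D$.

By Lemma \ref{lemTypes}(1), all types in $K$ contain the same modal formulas. Hence $\vdash\bigvee K\to\delta$ for every modal $\delta\in a$.

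If $\dd\psi\in a$, then \eqref{eqWit} gives a successor of $x$ in $[\psi]$. Thus $[\dd\psi]\subseteq\down[\psi]$, and the reverse inclusion is Lemma \ref{lemTypes}(1).

Now let $\delta=\dtan\Gamma\in\Sigma$ and $\cS=\{[\gamma]:\gamma\in\Gamma\}$. If $\delta\in a$ and $\gamma\in\Gamma$, then $\mathrm{Fix}$ and \eqref{eqWit} give a successor of $x$ in $[\gamma]\cap[\delta]$. Thus $\cS$ is tangled in $[\delta]$, and $[\delta]\subseteq\down^\infty\cS$. Conversely, let $x\in\down^\infty\cS$. By Lemmas \ref{lemTangle}(3) and \ref{lemFrame}, some $y\sqsupseteq x$ lies in a row $B$ which is a knot with $\Gamma\subseteq\bigcup B$. Then $\delta\in\ell(y)$ by Lemma \ref{lemTypes}(3), and $\delta\in\ell(x)$ by Lemma \ref{lemTypes}(1).
\end{proof}

Lemma \ref{lemWit} places no condition on the table that was completed. We are therefore free to fill the lower rows in whatever way makes the transition map monotonic. Let $\Sigma'$ be as in Section \ref{secTypes}, and let $T'$ be the set of $\Sigma'$-types.

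\begin{lemma}[step lemma]\label{lemStep}
For every $\Sigma$-table $W$ there are a complete $\Sigma'$-table $W'$, with $|W'|\leq|W|+2|T'|$, and a monotonic map $f\colon W\to W'$ with $\ell(f(x))=\ell(x)^+$ for all $x$. If $\Lambda$ is immersive, then $f$ is strictly monotonic.
\end{lemma}

\begin{proof}
Number the clusters of $W$ by distinct positive integers, following a linear extension of their partial order. Let $h(x)$ be the number of the cluster of $x$, so that $x\sqsubset y$ implies $h(x)\leq h(y)$. Define
\[f(x)=\begin{cases}(\ell(x)^+,\,h(x))&\text{if }\ell(x)^+\prec\ell(x)^+,\\(\ell(x)^+,\,0)&\text{otherwise,}\end{cases}\]
and let $W'$ be the completion of $f[W]$.

Suppose that $x\sqsubset y$, and put $a=\ell(x)^+$ and $b=\ell(y)^+$. If $a\not\prec b$, then by Lemma \ref{lemNext}(1), $\Lambda$ is not immersive and $a=b$, whence $f(x)=(a,0)=f(y)$. If $a\prec b$ and $b\not\prec a$, then $f(x)\sqsubset f(y)$ by (i).

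There remains the case $a\prec b\prec a$, in which $f(x)=(a,h(x))$ and $f(y)=(b,h(y))$. If $h(x)<h(y)$, then $f(x)\sqsubset f(y)$ by (ii). Otherwise $x$ and $y$ lie in one reflexive cluster, whose labels form a knot $B$ by Lemma \ref{lemFrame}. If $B^+$ is a knot, then $c\prec c$ for all $c\in B^+$ by Lemma \ref{lemTypes}(2). So row $h(x)$ of $W'$ is exactly $B^+$, and $f(x)\sqsubset f(y)$ by (iii). If $B^+$ is not a knot, then by Lemma \ref{lemNext}(2), $\Lambda$ is not immersive and $a=b$, whence $f(x)=f(y)$.
\end{proof}

For the rest of the paper, fix a consistent formula $\varphi$ with $n$ subformulas and $\bc$-depth $m$. For $k\leq m$, let $\Sigma_k$ be the set of all formulas $\bc^j\psi$ of $\bc$-depth at most $m-k$, where $j\geq0$ and $\psi$ is a subformula of $\varphi$. Each $\Sigma_k$ is closed under subformulas and has at most $n(m+1)$ elements. No formula in $\Sigma_m$ contains $\bc$, and for $k<m$ we have $\bc\psi\in\Sigma_k$ if and only if $\psi\in\Sigma_{k+1}$.

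Let $W_0$ be the completion of the empty $\Sigma_0$-table. Applying Lemma \ref{lemStep} $m$ times, we obtain complete $\Sigma_k$-tables $W_k$ and maps
\begin{equation}\label{eqLayers}
W_0\xrightarrow{\ f_0\ }W_1\xrightarrow{\ f_1\ }\cdots\xrightarrow{\ f_{m-1}\ }W_m.
\end{equation}
Since $\varphi$ is consistent, it belongs to some $\Sigma_0$-type, and so to the label of some point of $W_0$. The following lemma will serve for both the finite and the metric models.

\begin{lemma}[truth lemma]\label{lemTruth}
Let $\langle X,\rho,f\rangle$ be a dynamic derivative system whose space is the sum of $X_0,\ldots,X_m$ and possibly one further summand. Suppose that each $X_k$ has a correct labelling $\ell$ by $\Sigma_k$-types, and that $f(x)\in X_{k+1}$ and $\ell(f(x))=\ell(x)^+$ whenever $x\in X_k$ and $k<m$. Let $\|p\|$ be the set of points whose label contains $p$. Then for all $\psi\in\Sigma_k$ and $x\in X_k$,
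\[x\in\|\psi\|\iff\psi\in\ell(x).\]
\end{lemma}

\begin{proof}
We use induction on $\psi$, for all $k$ at once. The atomic and Boolean cases are clear. The cases of $\dd$ and $\dtan$ follow from correctness, as $\rho$ and $\rho^\infty$ are computed separately in each summand. If $\bc\psi\in\Sigma_k$, then $k<m$ and $\psi\in\Sigma_{k+1}$. So $f(x)\in\|\psi\|$ if and only if $\psi\in\ell(x)^+$, that is, if and only if $\bc\psi\in\ell(x)$.
\end{proof}

\begin{theorem}\label{thmFinite}
Each $\Lambda\in\{\mathbf{K4C}^\infty,\mathbf{K4DC}^\infty,\mathbf{K4I}^\infty,\mathbf{K4DI}^\infty\}$ is sound and complete for the class of finite dynamic $\Lambda$-frames. A consistent formula with $n$ subformulas and $\bc$-depth $m$ is satisfiable on such a frame with at most $(m+1)(m+2)2^{n(m+1)}$ points. In particular, $\Lambda$ is decidable.
\end{theorem}

\begin{proof}
Soundness follows from Lemma \ref{lemSound}. For completeness, take the sum of the tables in \eqref{eqLayers}, with the map that is $f_k$ on $W_k$ for $k<m$ and the identity on $W_m$. This is a dynamic $\Lambda$-frame by Lemmas \ref{lemFrame}, \ref{lemWit} and \ref{lemStep}, and $\varphi$ is satisfiable on it by Lemma \ref{lemTruth}. The bound follows from $|W_k|\leq2(k+1)2^{n(m+1)}$. Consistency can thus be decided by inspecting all models up to this size.
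\end{proof}

\section{Metric $d$-completeness}\label{secMetric}

It remains to replace each table by a metric space. We use two classical characterisations; see e.g.\ \cite{vanMill}.

\begin{theorem}[Brouwer; Sierpi\'nski]\label{thmClassical}
Let $Z$ be a non-empty metrisable space without isolated points. If $Z$ is compact and zero-dimensional, it is homeomorphic to the Cantor space. If $Z$ is countable, it is homeomorphic to $\mathbb Q$.
\end{theorem}

Let $Y$ be either the Cantor space or $\mathbb Q$. Call a non-empty metrisable space \emph{$Y$-like} if it is compact and zero-dimensional in the first case, and if it is countable in the second. Finite sums of $Y$-like spaces are $Y$-like. If $Z$ is $Y$-like, then $Z\times Y$ is homeomorphic to $Y$ by Theorem \ref{thmClassical}, so $Z$ is homeomorphic to a closed subspace of $Y$.

\begin{definition}[paths and limits]
Let $W$ be a finite frame equipped with a linear order $\leq$, which need not be related to $\sqsubset$. Let $E$ be a finite set of at least two \emph{tags}. A \emph{path} is an infinite sequence $u=(u_t)_{t\in\mathbb N}$ of pairs $u_t=(x_t,e_t)\in W\times E$ such that, for each $t$,
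\[u_t=u_{t+1}\quad\text{or}\quad x_t\sqsubset x_{t+1}.\]
Its \emph{limit} $\lim u$ is the $\leq$-least point occurring infinitely often among the $x_t$.

The space $P(W,E)$ consists of all paths if $Y$ is the Cantor space, and of the eventually constant paths if $Y=\mathbb Q$. Two distinct paths are at distance $2^{-t}$, where $t$ is the first index at which they differ.
\end{definition}

The set of all paths is closed in $(W\times E)^{\mathbb N}$, and only countably many paths are eventually constant. Hence $P(W,E)$ is $Y$-like in both cases.

\begin{lemma}\label{lemPaths}
The map $\lim\colon P(W,E)\to W$ is a surjective $p$-morphism.
\end{lemma}

\begin{proof}
Constant paths show surjectivity. Let $u\in P(W,E)$ and $x=\lim u$. For each of the infinitely many $t$ with $x_t=x$, let $U_t$ be the set of paths in $P(W,E)$ that begin with $u_0,\ldots,u_t$. These sets form a neighbourhood base at $u$, so it suffices to prove that
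\[\{\lim v:v\in U_t\setminus\{u\}\}=\{y:x\sqsubset y\}.\]

If $x\sqsubset y$, then for each tag $e$ the path $u_0,\ldots,u_t,(y,e),(y,e),\ldots$ lies in $U_t$ and has limit $y$. As there are at least two tags, one of these paths differs from $u$.

Conversely, let $v\in U_t\setminus\{u\}$. The point $\lim v$ occurs in $v$ after position $t$, so $x\sqsubseteq\lim v$, and we are done unless $\lim v=x$. In that case both $u$ and $v$ return to $x$ infinitely often. Since $u\neq v$, one of them is not constant from position $t$ on. It therefore takes a $\sqsubset$-step between two visits to $x$, and transitivity gives $x\sqsubset x=\lim v$.
\end{proof}

By a \emph{dynamical system} on a metric space we mean the space, with its Cantor derivative, together with a continuous self-map. The system is \emph{injective} if this map is.

\begin{theorem}\label{thmMetric}
Let $Y$ be the Cantor space or $\mathbb Q$.
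\begin{enumerate}
\item $\mathbf{K4C}^\infty$ is sound and complete for dynamical systems on closed subspaces of $Y$.
\item $\mathbf{K4I}^\infty$ is sound and complete for injective dynamical systems on closed subspaces of $Y$.
\item $\mathbf{K4DC}^\infty$ is sound and complete for dynamical systems on $Y$.
\item $\mathbf{K4DI}^\infty$ is sound and complete for injective dynamical systems on $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness follows from Lemma \ref{lemSound}. For completeness, we satisfy the consistent formula $\varphi$, starting from \eqref{eqLayers}.

We choose the linear orders backwards in time. Order $W_m$ arbitrarily. Once $W_{k+1}$ is ordered, order $W_k$ by listing the fibres of $f_k$ one after another, in the order of their images. Then $x\leq y$ implies $f_k(x)\leq f_k(y)$, so
\begin{equation}\label{eqMin}
f_k(\min A)=\min f_k[A]\qquad\text{for all non-empty }A\subseteq W_k.
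\end{equation}

Put $E_0=\{0,1\}$, $E_{k+1}=W_k\times E_k$ and $Z_k=P(W_k,E_k)$. For $k<m$, fix a tag $*\in E_{k+1}$ and let $F_k$ act on paths term by term, by
\[(x,e)\mapsto\begin{cases}(f_k(x),(x,e))&\text{if $\Lambda$ is immersive,}\\(f_k(x),*)&\text{otherwise.}\end{cases}\]
This sends paths to paths. Indeed, if $x\sqsubset y$, then either $f_k(x)\sqsubset f_k(y)$, or $\Lambda$ is not immersive and $f_k(x)=f_k(y)$, in which case the two image pairs are equal. Eventually constant paths remain so, and distances do not increase. Thus $F_k\colon Z_k\to Z_{k+1}$ is continuous, and it is injective if $\Lambda$ is immersive. Since $W_k$ is finite, the points occurring infinitely often in $F_k(u)$ are the $f_k$-images of those occurring infinitely often in $u$. By \eqref{eqMin},
\begin{equation}\label{eqLim}
\lim F_k(u)=f_k(\lim u).
\end{equation}

Let $Z$ be the sum $Z_0\sqcup\cdots\sqcup Z_m\sqcup Y$. Define $F\colon Z\to Z$ to be $F_k$ on $Z_k$ for $k<m$. On the $Y$-like space $Z_m\sqcup Y$, let $F$ be any embedding into the last summand $Y$. Then $F$ is continuous, and it is injective if $\Lambda$ is immersive.

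Label $u\in Z_k$ by $\ell(\lim u)$. This labelling is correct, because that of $W_k$ is correct and preimages under $\lim$ commute with the derivative and the tangled derivative (Lemmas \ref{lemPaths} and \ref{lemTangle}(1)). By \eqref{eqLim}, the remaining hypothesis of Lemma \ref{lemTruth} holds too. Since $\lim$ is surjective, some point of $Z_0$ has $\varphi$ in its label, so $\varphi$ is satisfiable on $\langle Z,d,F\rangle$.

Finally, $Z$ is $Y$-like, hence homeomorphic to a closed subspace of $Y$. If $\Lambda$ has $\mathrm D$, then each $W_k$ is serial, and Lemma \ref{lemPaths} gives $dZ_k=\lim^{-1}\down W_k=Z_k$. In this case $Z$ has no isolated points, so it is homeomorphic to $Y$ itself. Transporting $F$ and the valuation along the homeomorphism finishes the proof.
\end{proof}

\section{Conclusion}\label{secConc}

The completeness of the four logics comes down to three facts. Every component has a nucleus. One step in time sends a knot to a knot or to a single type. Row numbers keep the images of different clusters from merging into a new cycle. Since each step adds only a fixed stock of witnesses, the finite models have size $2^{O(n^2)}$ for a formula with $n$ subformulas.

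The argument relies on a formula looking only finitely far into the future. This is used both in the definition of the sets $\Sigma_k$ and in the backward choice of the linear orders. It therefore does not extend as it stands to the language with `henceforth'.

\end{document}
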